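\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The sharp zero-density estimate for Beurling zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Beurling systems with $N(x)=Ax+O(x^\theta)$, Broucke proved $N(\alpha,T)\ll T^{c}(\log T)^9$ with $c=4(1-\alpha)/(3-2\alpha-\theta)$. For fixed $\alpha\in(\frac{1+\theta}2,1)$ we improve this to $T^c(\log T)^{-2(1-c)}$, in a form that stays log-free up to $\alpha=1$. We show that the new bound is attained by a continuous system. We also show that for every $\theta\in(0,1)$ the exponent $c$ is optimal among discrete systems. In particular, the density hypothesis is false for Beurling zeta functions.
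\end{abstract}
\maketitle

\section{Introduction}

For measures on $[1,\infty)$ let $*$ denote multiplicative convolution, with unit $\delta_1$. Define $\exp^*$ and $\log^*$ by their power series, and put $\hat\mu(s)=\int x^{-s}\dd\mu$, where $s=\sigma+it$. A \emph{Beurling system} is a locally finite measure $\Pi\ge0$ on $(1,\infty)$, together with $\mathrm dN=\exp^*\Pi$ and $\zeta=\exp\hat\Pi$; see \cite{DZ}. The system is \emph{discrete} if
\[
\Pi=\Pi_P=\sum_{p\in P}\sum_{k\ge1}\delta_{p^k}/k
\]
for a sequence $P$ of generalized primes. In that case $N(x)$ counts the generalized integers up to $x$. We assume that
\begin{equation}\label{A}
N(x)=Ax+O(x^\theta),\qquad A>0,\quad 0\le\theta<1 .
\end{equation}
Let $N(\alpha,T)$ count, with multiplicity, the zeros $\beta+i\gamma$ of $\zeta$ with $\beta\ge\alpha$ and $|\gamma|\le T$. Put
\[
\sigma_0=\frac{1+\theta}2,\qquad c(\alpha)=\frac{4(1-\alpha)}{3-2\alpha-\theta}.
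\]

\subsection*{Previous results}
Density estimates under \eqref{A} alone were first proved by R\'ev\'esz \cite{R} and by Broucke and Debruyne \cite{BD}. The best known estimate is due to Broucke \cite[Theorem 1.2]{B}: for discrete systems,
\begin{equation}\label{Br}
N(\alpha,T)\ll T^{c(\alpha)}(\log T)^9\qquad(\sigma_0\le\alpha\le1).
\end{equation}
Smaller exponents are known under extra hypotheses, such as integrality together with a Ramanujan condition \cite{PR,P}.

In the other direction, Diamond, Montgomery and Vorhauer \cite{DMV} gave examples with $\theta>1/2$ and $N(\alpha,T)=\Omega(T^{(1-\alpha)/(1-\theta)-\eps})$. Broucke \cite[\S6.2]{B} asked for the optimal exponent. He also formulated the \emph{density hypothesis} $N(\alpha,T)\ll T^{2(1-\alpha)/(1-\theta)+\eps}$, and deduced it from a Montgomery-type conjecture \cite[\S5.3]{B}.

\subsection*{New results}
We replace the ninth power of the logarithm in \eqref{Br} by a negative power.

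\begin{theorem}\label{T1}
Let a Beurling system, discrete or not, satisfy \eqref{A}, and let $\delta>0$. Uniformly for $\sigma_0+\delta\le\alpha\le1$ and $T\ge2$,
\begin{equation}\label{main}
N(\alpha,T)\ll_\delta \frac{T^{c(\alpha)}}{\bigl(1+(1-\alpha)\log T\bigr)^{2(1-c(\alpha))}} .
\end{equation}
Moreover, $N(\alpha,T)\ll T^{c(\alpha)}(\log T)^5$ uniformly for $\sigma_0\le\alpha\le1$.
\end{theorem}

The next two theorems show that this is the limit of what \eqref{A} implies.

\begin{theorem}\label{T2}
Let $0\le\theta<1$ and $\sigma_0<\alpha<1$. There is a system with absolutely continuous $\Pi$ that satisfies \eqref{A} and
\[
\limsup_{T\to\infty}\frac{N(\alpha,T)}{T^{c(\alpha)}(\log T)^{-2(1-c(\alpha))}}>0 .
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $0<\theta<1$, $\sigma_0<\alpha<1$ and $\eps>0$. There is a discrete system satisfying \eqref{A} such that $N(\alpha,T)\ge T^{c(\alpha)-\eps}$ for arbitrarily large $T$.
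\end{theorem}

Theorems \ref{T1} and \ref{T2} determine the maximal order of $N(\alpha,T)$ up to a constant factor. Theorem \ref{T3} answers Broucke's question for every $\theta>0$. Since $c(\alpha)>2(1-\alpha)/(1-\theta)$ on $(\sigma_0,1)$, it disproves the density hypothesis, and hence the conjecture in \cite[\S5.3]{B}. For discrete systems we do not decide whether the logarithmic factor in \eqref{main} is optimal, nor whether the exponent is optimal when $\theta=0$.

\subsection*{Methods and credits}
Theorem \ref{T1} uses a short mollifier built from Selberg-type sieve weights, treated by Fourier expansion as in \cite{GT}. Putting a sieve into a mean value theorem is the idea behind Gallagher's log-free estimate \cite{G}. We also use two classical devices: the auxiliary function of Carlson and Ingham, and raising Dirichlet polynomials to powers.

Theorem \ref{T2} places extra primes on a periodic copy of the Sidon set of Erd\H os and Tur\'an \cite{ET}. Theorem \ref{T3} discretizes this example at random, an idea from \cite{DMV} (see also \cite{BV}). Independent sampling introduces errors of size about $x^{1/2}$. To reach every $\theta>0$, we let the intensity of the random primes react to the errors already made.

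\section{The upper bound}

In this section $b=1-\theta$, $L=\log T$ and $\mathrm dm(t)=\mathrm dt/(1+t^2/T^2)$. Constants may depend on the system. We may assume that $T$ is large.

\subsection{Integers as tuples}
Call a finite tuple $n=(p_1,\dots,p_k)$ of reals $>1$ an \emph{integer}, and write $n$ also for its product. Put $\Omega(n)=k$ and $P^-(n)=\min p_i$, with $P^-=\infty$ for the empty tuple. Give the integers the measure $\mathrm dn=\sum_k\Pi^{\otimes k}/k!$, so that $\int_{n\le x}\mathrm dn=N(x)$.

A factorization $n=n_1\cdots n_j$ is one of the $j^{\Omega(n)}$ ways to distribute the entries of $n$ among $j$ subtuples. For functions symmetric in the entries of each tuple,
\[
\int\sum_{n_1\cdots n_j=n}h(n_1,\dots,n_j)\dd n=\int h\dd n_1\cdots\mathrm dn_j,
\qquad
\int\prod_{p\mid n}h(p)\dd n=\exp\int h\dd\Pi .
\]

Fix a smooth $\phi:\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Write $\phi(u)=\int\Phi(\xi)e^{-(1+i\xi)u}\dd\xi$ with $\Phi$ a Schwartz function. For $D\ge e$ put $w=(1+i\xi)/\log D$ and
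\[
\mu_D(n)=(-1)^{\Omega(n)}\phi\Bigl(\frac{\log n}{\log D}\Bigr),\qquad
a_D(n)=\sum_{d\mid n}\mu_D(d)=\int\Phi(\xi)\prod_{p\mid n}(1-p^{-w})\dd\xi .
\]
Then $a_D(n)=0$ for $1<n\le\sqrt D$, and $a_D(n)=1$ if $P^-(n)>D$. We have
\begin{equation}\label{zw}
|\zeta(1+w)|^{\pm1}\ll\log D,\qquad \zeta(1+w)^{-1}\ll(1+|\xi|)^2/\log D .
\end{equation}
The first bound follows from $|\hat\Pi(1+w)|\le\hat\Pi(1+\Re w)$. The second follows from the pole of $\zeta$ if $|w|$ is small, and from the first otherwise.

\subsection{Four lemmas}

\begin{lemma}\label{sieve}
For $D>1$ and an interval $I\subset[1,x]$,
\[
\int_{n\in I,\ P^-(n)>D}\mathrm dn\ll |I|/\log D+x^\theta D^3 .
\]
\end{lemma}

\begin{proof}
For $D<e$ use \eqref{A}. Otherwise the integral is at most $\int_{n\in I}a_D(n)^2\dd n$. Pairs of divisors $n_0n_1$, $n_0n_2$ of $n$ correspond to factorizations $n=n_0n_1n_2n_3$. Integrating over $n_3$ by \eqref{A} gives
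\[
A|I|\iint\Phi(\xi)\Phi(\xi')\frac{\zeta(1+w+w')}{\zeta(1+w)\zeta(1+w')}\dd\xi\dd\xi'+O(x^\theta N(D)^3).
\]
Now apply \eqref{zw}.
\end{proof}

Taking $D=x^{b/4}$ gives $\Pi([1,x])\ll x/\log x$ for $x\ge2$. Hence, for all $x>1$,
\begin{equation}\label{cheb}
\int_{p\le x}\log p\dd\Pi\ll x,\qquad \int_{p\le x}\frac{\log p}p\dd\Pi\ll\log x .
\end{equation}

Put $\varpi_D(n)=\max(1,\log D/\log P^-(n))^{3/2}$. Note that $\varpi_D(n_1n_2)\le\varpi_D(n_1)\varpi_D(n_2)$.

\begin{lemma}\label{mvt}
For $e\le z\le D$ and integrable $g$,
\[
\int\Bigl|\int g(n)n^{-it}\dd n\Bigr|^2\mathrm dm(t)\ll\int|g(n)|^2\varpi_D(n)\Bigl(\frac n{\log z}+Tz^3n^\theta\Bigr)\mathrm dn .
\]
The left side is also $\ll\int|g(n)|^2(n+Tn^\theta)\dd n$.
\end{lemma}

\begin{proof}
We have $\varpi_z(n)^{-1}=\frac32\int_0^1u^{1/2}1_{P^-(n)>z^u}\dd u$. So Lemma \ref{sieve} gives $\int_{n\in I}\varpi_z^{-1}\dd n\ll|I|/\log z+x^\theta z^3$ for $I\subset[1,x]$. Let $I_v=[e^v,e^{v+1/T}]$. By Plancherel's theorem (Gallagher's lemma) and Cauchy--Schwarz,
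\[
\int_{-T}^T\Bigl|\int g(n)n^{-it}\dd n\Bigr|^2\mathrm dt\ll T^2\!\int\Bigl|\int_{I_v}g\Bigr|^2\mathrm dv\le T^2\!\int\Bigl(\int_{I_v}|g|^2\varpi_z\Bigr)\Bigl(\int_{I_v}\varpi_z^{-1}\Bigr)\mathrm dv .
\]
Since $\varpi_z\le\varpi_D$, this gives the first bound on $[-T,T]$. The same bound holds on every translate, and we sum over translates. The second bound is the same argument with weight $1$.
\end{proof}

\begin{lemma}\label{mom}
For fixed $k,B\ge1$ and $\sqrt D\le x\le D^B$,
\[
\int_{n\le x}a_D(n)^2k^{\Omega(n)}\varpi_D(n)\dd n\ll x/\log D.
\]
\end{lemma}

\begin{proof}
Let $h(n)=\prod_{p\mid n}h(p)$ with $0\le h(p)\le4k$. From $\log x\le x/n+\sum_{p\mid n}\log p$ and \eqref{cheb} we get the standard Hall--Tenenbaum inequality
\begin{equation}\label{HT}
\int_{n\le x}h(n)\dd n\ll_k\frac x{\log x}\int_{n\le x}\frac{h(n)}n\dd n\le\frac{x}{\log x}\exp\int_{p\le x}\frac{h(p)}p\dd\Pi .
\end{equation}

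Put $\Xi=2+|\xi|$ and $y_p=\min(1,\Xi\log p/\log D)$. Then $|1-p^{-w}|\le2y_p$ and $\varpi_D(n)\le\Xi^{3/2}\prod_{p\mid n}y_p^{-3/2}$. By Cauchy--Schwarz,
\[
a_D(n)^2k^{\Omega(n)}\varpi_D(n)\ll\int|\Phi(\xi)|\,\Xi^{3/2}\prod_{p\mid n}\bigl(4ky_p^{1/2}\bigr)\dd\xi .
\]
By \eqref{cheb}, $\int_{y<p\le y^2}p^{-1}\dd\Pi\ll1$ for all $y>1$. Hence $\int_{p\le x}y_p^{1/2}p^{-1}\dd\Pi\ll_B\log\Xi$. So \eqref{HT} bounds the integral over $n\le x$ of the product by $\Xi^{O(1)}x/\log x$. The rapid decay of $\Phi$ finishes the proof.
\end{proof}

\begin{lemma}\label{jensen}
Let $M$ be the Mellin transform of a compactly supported measure, and let $F=\zeta M-1$. Suppose that $F(s)=\int_{n>\sqrt e}a(n)n^{-s}\dd n$ for $\Re s>1$, with $|a(n)|\le2^{\Omega(n)}$. Then for $\theta<\sigma<1$ and $K\in\mathbb N$,
\[
N(\sigma+1/L,T)\ll_K L\int\log\bigl(1+|F(\sigma+it)|^K\bigr)\dd m(t)+L(1-\sigma)+1 .
\]
\end{lemma}

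\begin{proof}
The function
\[
H(s)=\bigl(1-(-F(s))^K\bigr)\Bigl(\frac{s-1}{s+1-2\sigma}\Bigr)^K
\]
is holomorphic and of polynomial growth in $\Re s\ge\sigma$. It vanishes at each zero of $\zeta$ to at least the same order, and $|H|\le1+|F|^K$ on the boundary line. The Poisson--Jensen inequality at $s_0=\sigma+T$ gives
\[
\sum_{\zeta(\rho)=0,\ \Re\rho>\sigma}\frac12\log\Bigl(1+\frac{4T(\Re\rho-\sigma)}{|s_0-\rho|^2}\Bigr)\le\frac1{\pi T}\int\log|H(\sigma+it)|\dd m-\log|H(s_0)| .
\]
Each zero to be counted contributes $\gg1/(TL)$. Since $F(s_0)\ll e^{-T/2}$, we have $\log|H(s_0)|\ll_K e^{-T/2}+(1-\sigma)/T$.
\end{proof}

We shall use this lemma with the elementary inequality
\begin{equation}\label{split}
\log\bigl(1+|z_1+\dots+z_J|^K\bigr)\ll_{J,K}\sum_j|z_j|^{k_j}\qquad(1\le k_j\le K).
\end{equation}

\subsection{Proof of \eqref{main}}
Put $\eps=\delta/20$, $\sigma=\alpha-2/(\eps L)$, and
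\[
\kappa=1-\sigma,\qquad \varrho=b-2\kappa\ge\delta,\qquad \Lambda=\kappa L,\qquad z=e^{1/\kappa}.
\]
Define $X,D,Y,Q$ by
\[
X^{b+2\kappa}=Tz^3\Lambda^2,\qquad D=X^\eps,\qquad Y=X^{2-\eps},\qquad Q=X^{4\kappa}\Lambda^{-2}=Tz^3X^{-\varrho}.
\]
Then $T^{1/2}\le X\le T^{O(1)}$ and $e\le z\le T^{\eps/2}\le D$. Also $\Lambda\ll Q$, because $X^{4\kappa}\ge e^{2\Lambda}$.

Since $c(\sigma)=4\kappa/(b+2\kappa)$, we have $z^{c(\sigma)}\ll1$, and so $Q\asymp T^{c(\sigma)}\Lambda^{2c(\sigma)-2}$. This has the order of the right side of \eqref{main}. It therefore suffices to prove $N(\sigma+1/L,T)\ll Q$.

Take $M(s)=\int\mu_D(n)n^{-s}\dd n$, so that $a=a_D$. By \eqref{zw}, $M(1)\ll1/L$. By \eqref{A},
\[
\int_{n\le x}a(n)\dd n=AM(1)x+R(x),\qquad R(x)\ll Dx^\theta.
\]
Let $I_1=(X,Y]$, $I_2=(X^{3/5},X]$, and $I_k=(X^{6/(5k)},X^{6/(5k-5)}]$ for $3\le k\le k_0=\lceil3/\eps\rceil$. These intervals cover $(\sqrt D,Y]$. With $F_k(s)=\int_{n\in I_k}a(n)n^{-s}\dd n$ we have, for $\Re s>\theta$,
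\begin{equation}\label{dec}
F(s)=\sum_{k\le k_0}F_k(s)+\frac{AM(1)Y^{1-s}}{s-1}+s\int_Y^\infty\frac{R(x)-R(Y)}{x^{s+1}}\dd x .
\end{equation}
Apply Lemma \ref{jensen} and \eqref{split} with $K=2k_0$. It remains to bound by $O(Q/L)$ the $2k$-th moment of each $F_k$ and the second moments of the last two terms. All moments are taken on $\Re s=\sigma$ with respect to $\mathrm dm$.

The polar term has second moment $\ll Y^{2\kappa}/(\kappa L^2)\le Y^{2\kappa}/L$. This is acceptable because
\begin{equation}\label{Yk}
Y^{2\kappa}\le X^{4\kappa}e^{-\eps\Lambda}\ll Q .
\end{equation}
For the last term use $|s|^2\dd m\le T^2\dd t$, Plancherel's theorem, and $T\le X^{b+2\kappa}$. Its second moment is
\[
\ll T^2D^2Y^{-2(b-\kappa)}\le X^{4\kappa-2\varrho+4\eps}\ll Q/L .
\]

Now write $I_k=(U,V]$. Apply Lemma \ref{mvt} to $F_k^k$, with sieve parameter $z'\in[e,D]$. Cauchy--Schwarz over the $k^{\Omega(n)}$ factorizations, and the submultiplicativity of $\varpi_D$, give
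\[
\int|F_k|^{2k}\dd m\ll\frac{J(2\kappa-1)^k}{\log z'}+Tz'^3J(-1-\varrho)^k,\qquad
J(u)=\int_{n\in I_k}a(n)^2k^{\Omega(n)}\varpi_D(n)\,n^u\dd n .
\]
By Lemma \ref{mom} and partial summation, $J(2\kappa-1)\ll V^{2\kappa}/\Lambda$ and $J(-1-\varrho)\ll U^{-\varrho}/L$.

For $k=1$ take $z'=z$. The bound is $(Y^{2\kappa}+Q)/L\ll Q/L$, by \eqref{Yk}. For $k\ge2$ take $z'=D$. Since $U^k=X^{6/5}$ and $V^k\le X^2$, the bound is
\[
\ll\frac{X^{4\kappa}}{L\Lambda^2}+TD^3X^{-6\varrho/5}\le\frac QL+QX^{-\eps}\ll\frac QL .
\]
This proves \eqref{main}.

\subsection{The uniform bound}
By \eqref{main} we may assume $\alpha\le\sigma_0+b/4$. Lemma \ref{jensen}, with a fixed $\sigma<\sigma_0$ and the mollifier with $D=e$, gives $N(\sigma_0,T)\ll TL^2$. This covers $\alpha<\sigma_0+2/L$.

Otherwise put $\sigma=\alpha-1/L$ and define $\kappa,\varrho$ as before. Following \cite{B}, take $U=T^{1/b}$, $Y=T^{2/(b+2\kappa)}$ and $M(s)=\int_{n\le U}(-1)^{\Omega(n)}n^{-s}\dd n$.

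By the second part of Lemma \ref{mvt}, $M$ has second moment $O(TL)$ on $\Re s=\sigma_0$. So does $\zeta$, as one sees by cutting it at $U$ as in \eqref{dec}. Hence $\int|F(\sigma_0+it)|\dd m\ll TL$. A contour shift gives
\[
F(s)=\int_{n>U}\frac{a(n)e^{-n/Y}}{n^s}\dd n-AM(1)\Gamma(1-s)Y^{1-s}-\frac1{2\pi i}\int_{(-\varrho/2)}F(s+w)\Gamma(w)Y^w\dd w .
\]
By \eqref{HT}, $\int_{n\le x}4^{\Omega(n)}\dd n\ll x\log^3(2x)$. So the first term has second moment $\ll L^3Y^{2\kappa}+L^4TU^{-\varrho}$. The other two terms have first moments $\ll LY^\kappa$ and $\ll L^2TY^{-\varrho/2}$. All three quantities are $O(L^4T^{c(\sigma)})$. Lemma \ref{jensen} and \eqref{split} with $K=2$ complete the proof of Theorem \ref{T1}. \qed

\section{A continuous system with many zeros}

\subsection{A periodic function}
Let $q$ be a large prime, $W\in\mathbb N$, and $R=Wq^2$. Put $a_n=qn+(n^2\bmod q)$ for $0\le n<q$. Let $\nu$ be the $1$-periodic function that equals $qW$ on the intervals $[a_n/q^2,\,a_n/q^2+1/R)$ and vanishes elsewhere in $[0,1)$. It has mean $1$ on each interval $[n/q,(n+1)/q]$. Let $\nu_r$ be its Fourier coefficients.

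\begin{lemma}\label{sidon}
\begin{enumerate}
\item[(i)] $\int_0^1\nu(u)\nu(v-u)\dd u\le8W$ for all $v$.
\item[(ii)] $|\nu_r|\ge\frac13q^{-1/2}$ for at least $R/100$ integers $r\in[R/100,R/2]$.
\item[(iii)] If $W=1$, then $\nu_r\ll q^{-1/2}\log q$ for all $r\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue of $a_n+a_{n'}$ modulo $q^2$ determines $n^2+n'^2$ modulo $q$, and leaves at most two values for $n+n'$ modulo $q$. So each residue arises from at most four ordered pairs. In (i), each pair contributes at most $W$, and at most two residues contribute. This proves (i).

Write $e(x)=e^{2\pi ix}$ and $S(r)=\sum_ne(-ra_n/q^2)$. Then
\[
|\nu_r|=\frac{|S(r)|}q\,\Bigl|\frac{\sin(\pi r/R)}{\pi r/R}\Bigr| .
\]
Over $r$ modulo $q^2$, the mean of $|S|^2$ is $q$ and the mean of $|S|^4$ is at most $4q^2$. By the Paley--Zygmund inequality, $|S|^2\ge q/2$ for at least $1/16$ of the residues. Since $|S(-r)|=|S(r)|$, (ii) follows.

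For (iii) there are three cases. If $q^2\mid r$, the sine vanishes. If $q\,\|\,r$, then $S(r)$ is a Gauss sum of modulus $\sqrt q$. If $q\nmid r$, write $e(-rh/q^2)=\sum_{k\bmod q}c_ke(kh/q)$ for $0\le h<q$, where $\sum|c_k|\ll\log q$. Each sum $\sum_ne((kn^2-rn)/q)$ has modulus at most $\sqrt q$.
\end{proof}

\subsection{The perturbation}
Fix $\alpha\in(\sigma_0,1)$. From now on $\kappa=1-\alpha$, so $2\kappa<1-\theta$. Fix a smooth $w\not\equiv0$ supported in $(0,1)$, with $0\le w\le1$. Let $\eps_0$ be a small constant, and let $\eps_1$ be small in terms of $\eps_0$ and $w$.

Let $X_j=e^{L_j}$, where $X_1$ is large and each $X_{j+1}$ is sufficiently large in terms of $X_1,\dots,X_j$. We drop the index $j$ when possible. At stage $j$ choose $W\le L$ and a prime $q\in[\frac12\eps_1X^{2\kappa}L^{-2},\eps_1X^{2\kappa}L^{-2}]$. Put
\[
\omega=\frac{X^{1-\theta}}{Lq}\gg X^{1-\theta-2\kappa},\qquad T_j=4\omega R\asymp \frac{WX^{1-\theta+2\kappa}}{L^3}.
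\]
With $v=\log x$ and $u=v-L$, define
\[
\mathrm df_j=\frac{\eps_0}Lw(u)\bigl(\nu(\omega u)-1\bigr)\dd x,\qquad
g_j(v)=\frac{\eps_0}L1_{[0,1]}(u)\bigl(\nu(\omega u)+1\bigr).
\]
Put $f=\sum f_j$ and $g=\sum g_j$, so that $|f|\le g\dd x$.

We regard densities with respect to $\mathrm dx$ as functions of $v$. The convolution $*$ then becomes additive convolution $\star$. Let $\Li=\frac{1-1/x}{\log x}\dd x$, so that $\exp^*\Li=\delta_1+\mathrm dx$. Set
\[
\Pi_c=\Li+\log^*(\delta_1+f).
\]

\begin{proposition}\label{cont}
\begin{enumerate}
\item[(a)] We have $g\in L^1$, $g\star g\in L^\infty$ and $\Pi_c\ge0$. For $v\ge2$ the density of $\Pi_c$ lies between $1/(2v)$ and $2/v+g(v)$.
\item[(b)] $f_j(I)\ll X_j^\theta$ for every interval $I$, and $f([1,x])\ll x^\theta$.
\item[(c)] For large $j$ there are $\gg L_jR_j$ disjoint discs $|s-\rho|\le2/L_j$ inside
\[
\mathcal R_j=\{\alpha\le\sigma\le2,\ T_j/100\le t\le T_j\}
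\]
such that $1+\hat f(\rho+z/L_j)=1-e^{-z}+o(1)$ as $j\to\infty$, uniformly in $\rho$ and $|z|\le1$.
\item[(d)] If $W_j=1$, then for $h\in C^2[0,1]$ and $0\le\sigma\le2$,
\[
\int x^{-s}h(\log(x/X_j))\dd f_j\ll L_jX_j^{\alpha-\sigma}\|h\|_{C^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The mean of $\nu(\omega u)$ over any interval of length at least $1/\omega$ is at most $2$. Hence $\|g_j\|_1\le3\eps_0/L_j$ and $\|g\|_1\le\eps_0$. For $i<j$, the steps of the step function $g_i$ are longer than $1/\omega_j$, so $g_i\star g_j\le3\eps_0\|g_i\|_1/L_j$. By Lemma \ref{sidon}(i), $g_j\star g_j\ll\eps_0^2W_j/L_j^2\le\eps_0^2/L_j$.

These convolutions are supported in $[L_j,2L_j+2]$. Thus $v\,g^{\star2}\ll\eps_0^2$, with an absolute constant. The identity $v\,g^{\star k}=\frac k2(v\,g^{\star2})\star g^{\star(k-2)}$ now gives
\[
\sum_{k\ge2}g^{\star k}(v)/k\ll\eps_0^2/v.
\]
Finally, the density of $f$ lies between $-2\eps_0/v$ and $g$, and $\Pi_c=\Li$ below $X_1$. This proves (a).

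(b) The function $\nu(\omega u)-1$ has a primitive bounded by $1/(\omega q)$. Integration by parts gives $f_j(I)\ll X/(L\omega q)=X^\theta$. With $\tilde w(s)=\int w(u)e^{(1-s)u}\dd u$, the Fourier series of $\nu$ gives
\begin{equation}\label{fhat}
\hat f_j(s)=\frac{\eps_0}LX^{1-s}\sum_{r\ne0}\nu_r\,\tilde w(s-2\pi i\omega r).
\end{equation}
Since $\tilde w$ decays rapidly in vertical strips, the total mass $\hat f_j(0)$ is $O(1/X_j)$. The bound for $f([1,x])$ follows, even when $\theta=0$.

(c) Take $r$ as in Lemma \ref{sidon}(ii). Put $\beta_r=\eps_0L^{-1}X^{1-2\pi i\omega r}\nu_r$, so that
\[
\tfrac13\eps_0\eps_1^{-1/2}X^\alpha\le|\beta_r|\le X.
\]
On $\mathcal R_j$, integration by parts gives $\hat f_i(s)\ll_i1/T_j$ for $i<j$, and $\hat f_i(s)\ll T_jX_i^{\theta-\alpha}$ for $i>j$. So $\sum_{i\ne j}\hat f_i=o(1)$ there. By \eqref{fhat}, for bounded $s$ with $s+2\pi i\omega r\in\mathcal R_j$,
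\begin{equation}\label{loc}
\hat f(s+2\pi i\omega r)=\beta_rX^{-s}\tilde w(s)+o(1).
\end{equation}

On the rectangle $0\le\sigma\le2$, $|t|\le1$ we have $\Re\tilde w\gg1$. So for each integer $k$ with $|k|\le L/10$, the map
\[
s\mapsto\bigl(\log(-\beta_r)+2\pi ik+\log\tilde w(s)\bigr)/L
\]
is a contraction of this rectangle. Its fixed point $s_k$ satisfies $\beta_rX^{-s_k}\tilde w(s_k)=-1$. If $\eps_1$ is small, then $\alpha+2/L\le\Re s_k\le1+O(1/L)$. Also $|s_k-s_{k'}|\sim2\pi|k-k'|/L$. By \eqref{loc}, the points $\rho=s_k+2\pi i\omega r$ have the stated properties.

(d) Use \eqref{fhat} with $wh$ in place of $w$. The transform of $wh$ is $\ll\|h\|_{C^2}(1+|t|)^{-2}$. By Lemma \ref{sidon}(iii), $\nu_r\ll L^2X^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $H$ be a measure with $H(x):=H([1,x])$ and $\int_1^\infty|H(u)|u^{-2}\dd u<\infty$. Partial integration gives
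\begin{equation}\label{count}
\bigl((\delta_1+\mathrm dx)*H\bigr)([1,x])=x\int_1^\infty\frac{H(u)}{u^2}\dd u+H(x)-x\int_x^\infty\frac{H(u)}{u^2}\dd u .
\end{equation}
Take $W_j=\lfloor L_j\rfloor$ and $H=\delta_1+f$. By (a) and (b), $\Pi_c$ defines a system satisfying \eqref{A}, with $A=1+\hat f(1)\ge1-\eps_0$. Its zeta function is $\frac s{s-1}(1+\hat f(s))$. By (c) and Rouch\'e's theorem,
\[
N(\alpha,T_j)\gg LR\asymp X^{4\kappa}L^{-2}\asymp(T_jL^2)^{c(\alpha)}L^{-2}.
\]
Since $L\asymp\log T_j$, the theorem follows.
\end{proof}

\section{Discrete systems: proof of Theorem \ref{T3}}

Fix $0<\theta'<\theta$. Apply Section 3 with $\theta'$ in place of $\theta$ and with all $W_j=1$. We construct a discrete system that satisfies \eqref{A} and, for all large $j$, has a zero in each disc of Proposition \ref{cont}(c). Then
\[
N(\alpha,T_j)\ge T_j^{4\kappa/(1-\theta'+2\kappa)+o(1)},
\]
and Theorem \ref{T3} follows on taking $\theta'$ close to $\theta$.

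\subsection{A majorant}
For a measure $\lambda$ put $\lambda^+=\int\sum_{k\ge2}\delta_{p^k}\dd\lambda(p)$. Let $x_1$ be a large integer depending on $\theta$, take $X_1>x_1$, and set
\[
\bar\lambda=1_{x>x_1}\bigl(3/v+g(v)\bigr)\dd x .
\]
Since $2\kappa<1-\theta$, this density is at most $2x^{1-\theta}$. So for $k\ge2$ the image of $\bar\lambda$ under $p\mapsto p^k$ has density at most $x^{-\theta/2}$, and it vanishes unless $k\le\log x$. As $x_1$ is large,
\begin{equation}\label{plus}
\bar\lambda^+\le1_{x>x_1}\frac{x^{-\theta/3}}{4v}\dd x .
\end{equation}

For fixed $C,\eps>0$ and intervals $J\subset[1,x]$ with $|J|\le3x^\theta$, we claim that
\begin{equation}\label{short}
\exp^*(C\bar\lambda)(J)\ll x^{\theta+\eps}.
\end{equation}
Indeed, $\bar\lambda(J)\ll|J|+x^{\theta'}$, as in the proof of Proposition \ref{cont}(b). Let $h$ be the density of $\bar\lambda$. By Proposition \ref{cont}(a), $h\star h$ is bounded and $e^{-\eps v}h\in L^1$. So $h^{\star k}\le C_\eps^ke^{\eps v}$ for $k\ge2$, and \eqref{short} follows.

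\subsection{The random primes}
Fix a smooth probability density $\chi$ supported in $[1,2]$, and let $x_0>x_1$ be a large parameter. For $u\ge x_0$ put
\[
k(x,u)=x^{-1}u^{1-\theta}\chi\bigl(u^{1-\theta}\log(x/u)\bigr).
\]
This is a probability density in $x$, supported in $[u+u^\theta,u+3u^\theta]$.

Given a set of primes $P$ and a measure $0\le\lambda\le\bar\lambda$, define
\begin{gather*}
\cE=\exp^*(\Pi_P-\lambda-\lambda^+),\qquad G=(\delta_1+f)*\cE,\qquad \ell(x)=\int_{u\ge x_0}k(x,u)\dd G(u),\\
B=\ell*G^{-1},\qquad S=\log^*(\delta_1-B).
\end{gather*}
Here $G^{-1}$ is the convolution inverse, and $\ell$ also denotes the measure $\ell(x)\dd x$. The measures $\ell$, $B$ and $S$ are absolutely continuous and supported in $[x_0,\infty)$. We want to arrange that
\begin{equation}\label{feed}
\lambda=1_{x>x_1}\Pi_c+S-\lambda^+ .
\end{equation}

The right side of \eqref{feed} on $(n,n+1]$ depends only on the restrictions of $P$ and $\lambda$ to $[1,n]$. So we can proceed recursively. On $[1,x_1]$ take $\lambda=0$ and no primes. For $n\ge x_1$, define $\lambda$ on $(n,n+1]$ as the right side of \eqref{feed}, with its density truncated so that $0\le\lambda\le\bar\lambda$. Then, conditionally on the past, let $P\cap(n,n+1]$ be a Poisson process of intensity $\lambda$.

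By Proposition \ref{cont}(a) and \eqref{plus}, no truncation occurs if
\begin{equation}\label{small}
|S|\le\mathrm dx/(4v).
\end{equation}
In that case \eqref{feed} holds. With $\eta=\exp^*(-1_{x\le x_1}\Li)$ we then have
\begin{equation}\label{NP}
\mathrm dN_P=\eta*(\delta_1+\mathrm dx)*G*(\delta_1-B)=\eta*(\delta_1+\mathrm dx)*(G-\ell).
\end{equation}
The measure $\eta$ is finite, and $\hat\eta$ is entire and has no zeros.

\subsection{Moment estimates}
Write $\|\cdot\|_m$ for the $L^m$ norm of a random variable, where $m$ is any fixed even integer. Until $x_0$ is fixed, all constants are independent of $x_0$.

Given $P$, let $P'$ be a Poisson process of intensity $\bar\lambda-\lambda$. Generating $(P,P')$ one unit interval at a time shows that $\bar P=P\cup P'$ is a Poisson process of deterministic intensity $\bar\lambda$. Define $\bar\cE$ from $(\bar P,\bar\lambda)$ as $\cE$ was defined from $(P,\lambda)$.

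A Poisson process of intensity $\mu$ satisfies $\E\prod_ph(p)=\exp\int(h-1)\dd\mu$. This identity also holds in the convolution algebra of measures restricted to a bounded box. Applying it to $P'$, with $h(p)=\sum_{k\ge0}\delta_{p^k}$, gives
\begin{equation}\label{condexp}
\cE=\E[\bar\cE\mid P].
\end{equation}

\begin{lemma}\label{chaos}
Let $\varphi$ be a bounded Borel function of bounded support.
\begin{enumerate}
\item[(i)] For $\tau>1/2$ we have $\|\int\varphi\dd\cE\|_m\ll_{m,\tau}\sup_u|\varphi(u)|u^\tau$.
\item[(ii)] For $\tau=\theta/3$ and some $C=C(m,\theta)$,
\[
\Bigl\|\int\varphi\dd\cE\Bigr\|_m\le\sup_{a\ge1}\int|\varphi(ar)|\,(a/r)^\tau\dd\exp^*(C\bar\lambda)(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{condexp} and Jensen's inequality it suffices to treat $\bar\cE$. The Poisson formula gives
\[
\E\,\bar\cE^{\otimes m}=\exp^*\Bigl(\int\sum_{\mathbf k}\delta_{(p^{k_1},\dots,p^{k_m})}\dd\bar\lambda(p)\Bigr),
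\]
where $\mathbf k\in\mathbb Z_{\ge0}^m$ runs over vectors with at least two nonzero entries. This is a positive measure.

Multiply it by $(y_1\cdots y_m)^{-\tau}$, where $y_1,\dots,y_m$ are the coordinates. Group the vectors $\mathbf k$ by their first nonzero index $i$. The weighted measure then factors as $\mu_1*\dots*\mu_m$, where $\mu_i\ge0$ is supported on $y_1=\dots=y_{i-1}=1$. The sum of $p^{-\tau(k_{i+1}+\dots+k_m)}$ over nonzero $(k_{i+1},\dots,k_m)$ is at most $C'p^{-\tau}$, with $C'=C'(m,\tau)$. Hence the $i$-th marginal of $\mu_i$ is at most
\[
\mu=\exp^*\Bigl(C'\int\sum_{k\ge1}p^{-\tau(k+1)}\delta_{p^k}\dd\bar\lambda(p)\Bigr).
\]
Integrate $\prod_i|\varphi(y_i)|y_i^\tau$ against $\mu_m,\mu_{m-1},\dots,\mu_1$ in that order. At the step for $\mu_i$, only its $i$-th coordinate still occurs in the integrand. We obtain
\[
\Bigl\|\int\varphi\dd\bar\cE\Bigr\|_m\le\sup_{a\ge1}\int|\varphi(ar)|(ar)^\tau\dd\mu(r).
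\]
For $\tau>1/2$ the measure $\mu$ is finite, which gives (i). For $\tau=\theta/3$, \eqref{plus} gives $\mu\le r^{-2\tau}\exp^*(2C'\bar\lambda)$, which gives (ii).
\end{proof}

Put $\Delta=\theta(\theta-\theta')/20$ and $\gamma=\kappa\Delta/24$.

\begin{lemma}\label{local}
If $\psi$ is supported in $[y-3y^\theta,y]$ and its supremum and total variation are at most $1$, then $\|\int\psi\dd G\|_m\ll y^{\theta-2\Delta}$.
\end{lemma}

\begin{proof}
By partial integration we may assume that $\psi=1_I$ for an interval $I$. By Lemma \ref{chaos}(i) we may assume that $y$ is large. We have $G(I)=\cE(I)+\sum_{X_j\le y}(f_j*\cE)(I)$.

The $j$-th term is $\int\varphi\dd\cE$ with $\varphi(u)=f_j(I/u)$. This function is supported where $u\asymp K:=y/X_j$. Since $\varphi\ll y^{\theta'}$, Lemma \ref{chaos}(i) bounds the norm of the term by $O(y^{\theta'}K)$.

We also have $|f_j|\le\bar\lambda$ and $\bar\lambda*\exp^*(C\bar\lambda)\le\exp^*((C+1)\bar\lambda)$. So Lemma \ref{chaos}(ii) and \eqref{short} bound the same norm by
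\[
\ll\sup_{1\le a\le y}(a^2/K)^{\theta/3}(y/a)^{\theta+\eps}=y^{\theta+\eps}K^{-\theta/3}.
\]
This second bound also holds for $\cE(I)$, with $K=y$. Use the first bound when $K\le y^{(\theta-\theta')/2}$ and the second otherwise. There are $O(\log y)$ terms, and the lemma follows.
\end{proof}

We shall use the following consequence of the sub-mean value inequality. If a series of random holomorphic functions has summable $L^1$ norms, locally uniformly in $s$, then almost surely it converges locally uniformly.

\begin{lemma}\label{event}
Almost surely $\hat\cE$ continues holomorphically and without zeros to $\sigma>1/2$. There is a constant $C$, independent of $x_0$, such that with probability at least $1/2$ all of the following hold:
\begin{gather}
|\ell(x)|+|\ell'(x)|+|\ell''(x)|\le Cx^{-\Delta}\qquad(x\ge1),\label{E1}\\
\int u^{-1-\gamma}\dd|G^{-1}|(u)\le C,\label{E2}\\
|\hat\cE(s)|^{-1}\le C(2+|t|)^\gamma\qquad(\sigma_0\le\sigma\le2).\label{E3}
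\end{gather}
\end{lemma}

\begin{proof}
It suffices to show that the best constant in each inequality is bounded in probability, uniformly in $x_0$.

For $i\le3$, the function $u\mapsto1_{u\ge x_0}\partial_x^ik(x,u)$ is supported in $[x-3x^\theta,x]$, with supremum and variation $O(x^{-\theta})$. Lemma \ref{local} gives $\|\ell^{(i)}(x)\|_m\ll x^{-2\Delta}$. Use $\sup_{[n,n+1]}|h|\le\int_n^{n+1}(|h|+|h'|)$ and sum $m$-th moments over $n$, with $m>1/\Delta$. This gives \eqref{E1}.

We have $|G^{\pm1}|\le\exp^*V$, where $V=\Pi_P+\bar\lambda+\bar\lambda^++|\log^*(\delta_1+f)|$. Also $\E\hat V(\sigma)\ll_\sigma1$ for $\sigma>1$. This gives \eqref{E2}.

Finally write $\log\hat\cE=Z+Z_1$, where $Z(s)=\sum_{p\in P}p^{-s}-\hat\lambda(s)$. The prime power part $Z_1$ converges absolutely for $\sigma>1/2$, and $\E\sup_{\sigma\ge\sigma_0}|Z_1|\ll1$. Each truncation of $Z$ is the conditional expectation of the corresponding expression for $(\bar P,\bar\lambda)$. So the part of $Z$ from $[2^n,2^{n+1})$ has $L^2$ norm $\ll2^{n(1/2-\sigma)}$. This gives the continuation.

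For real $h$, the Poisson formula gives
\[
\E\exp\Bigl(\sum_{p\in\bar P}h(p)-\int h\dd\bar\lambda\Bigr)=\exp\int(e^h-1-h)\dd\bar\lambda .
\]
Take $h$ to be truncations of $\pm2m\Re p^{-s}$ and $\pm2m\Im p^{-s}$. Jensen's inequality and Fatou's lemma then give $\E e^{m|Z(s)|}\ll_m1$, uniformly for $\sigma$ bounded away from $1/2$. Since $e^{m|Z|}$ is subharmonic,
\[
\E\sup_{\sigma_0\le\sigma\le2}e^{m|Z(s)|}(2+|t|)^{-2}\ll_m1.
\]
Taking $m\ge2/\gamma$ gives \eqref{E3}.
\end{proof}

\subsection{No truncation occurs}
Assume \eqref{E1}--\eqref{E3}. We bound the density of $B$ at a point $x$. Put $Y=x^{\kappa/12}$ and split $\ell=\ell_1+\ell_2$, where $\ell_1(y)=\ell(y)\phi(y/Y)$ and $\phi$ is as in Section 2.

By \eqref{E1} and \eqref{E2}, the density of $\ell_2*G^{-1}$ at $x$ is
\[
\int_{u\le x}\ell_2(x/u)u^{-1}\dd G^{-1}(u)\ll Y^{-\Delta}x^\gamma=x^{-\gamma}.
\]
The density of $\ell_1*G^{-1}$ at $x$ is
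\[
\frac1{2\pi i}\int_{(2)}\frac{\hat\ell_1(s)\,x^{s-1}}{(1+\hat f(s))\hat\cE(s)}\dd s .
\]
In the strip $1-\kappa/2\le\sigma\le2$, \eqref{E1} gives $\hat\ell_1(s)\ll Y^3/|s|^2$. Proposition \ref{cont}(d) gives $|\hat f|\le1/2$ there, because $X_1$ is large. Move the contour to $\sigma=1-\kappa/2$ and use \eqref{E3}. The integral is $\ll Y^3x^{-\kappa/2}=x^{-\kappa/4}$.

Thus $B$ has density $\ll e^{-\gamma v}1_{v\ge\log x_0}$. After multiplication by $e^{\gamma v/2}$, this bound tends to $0$ in both $L^1$ and $L^\infty$ as $x_0\to\infty$. Therefore
\[
|S|\le\sum_{k\ge1}|B|^{*k}\le o(1)\,e^{-\gamma v/2}\dd x .
\]
We now fix $x_0$ so large that this implies \eqref{small}. Then \eqref{NP} holds on the event of Lemma \ref{event}.

\subsection{The integers}
Let $H=G-\ell$. For $x\ge x_0$,
\[
H([1,x])=G([1,x_0))+\int\psi\dd G,\qquad \psi(u)=1_{x_0\le u\le x}\int_x^\infty k(y,u)\dd y .
\]
The function $\psi$ is supported in $[x-3x^\theta,x]$ and has variation $O(1)$. Lemmas \ref{local} and \ref{chaos}(i) give $\|H([1,x])\|_m\ll x^{\theta-2\Delta}$ for all $x\ge1$.

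Let $\tilde N(x)$ be the mass that the right side of \eqref{NP} gives to $[1,x]$. By \eqref{count}, Minkowski's inequality and the finiteness of $\eta$, there is a random variable $A$ with $\|\tilde N(x)-Ax\|_m\ll x^{\theta-2\Delta}$. By the Borel--Cantelli lemma, almost surely $\tilde N(n)=An+O(n^\theta)$ for $n\in\mathbb N$.

On the event of Lemma \ref{event}, $\tilde N=N_P$ is monotone. Hence $N_P(x)=Ax+O(x^\theta)$ for all $x$. Moreover
\[
A=\lim_{s\to1^+}(s-1)\zeta_P(s)=\hat\eta(1)\bigl(1+\hat f(1)\bigr)\hat\cE(1)e^{\hat S(1)}>0 .
\]

\subsection{The zeros}
By \eqref{NP}, for $\sigma>1$,
\begin{equation}\label{zP}
\zeta_P(s)=\frac s{s-1}\hat\eta(s)\hat\cE(s)\Bigl(1+\hat f(s)-\frac{\hat\ell(s)}{\hat\cE(s)}\Bigr).
\end{equation}
It remains to show that $\hat\ell/\hat\cE$ is small on the discs.

Let $\tilde\chi(z)=\int\chi(\xi)e^{-z\xi}\dd\xi$. This function and its derivatives decay rapidly on $\Re z\ge0$. Put
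\[
\Psi_s(u)=1_{u\ge x_0}u^{-s}\tilde\chi(su^{\theta-1}),\qquad
\varphi_s(u)=\Psi_s(u)+\sum_i\int\Psi_s(uy)\dd f_i(y).
\]
Then $\hat\ell(s)=\int\Psi_s\dd G=\int\varphi_s\dd\cE$ for $\sigma>1$. For $X_i>x_0$ and $\sigma_0\le\sigma\le2$, Proposition \ref{cont}(b) and partial integration give
\begin{equation}\label{late}
\int\Psi_s(uy)\dd f_i(y)\ll|s|u^{-\sigma}X_i^{\theta'-\sigma}.
\end{equation}
Thus $\varphi_s(u)$ is holomorphic in $s$ and $\ll|s|u^{-\sigma}$. Split $\int\varphi_s\dd\cE$ dyadically. By Lemma \ref{chaos}(i), the resulting series almost surely continues $\hat\ell$ to $\sigma>\sigma_0$. So \eqref{zP} holds there too.

Now let $s\in\mathcal R_j$ with $j$ large. Since $\theta'<\theta$, we have $|s|\ge X_j^{1-\theta+2\kappa}$. Hence $|s|(uy)^{\theta-1}\gg X_j^{2\kappa}/u$ for $y\le eX_j$. It follows that $\Psi_s(u)$ and the terms $i\le j$ of $\varphi_s(u)$ contribute
\[
\ll L_ju^{-\alpha}\min(1,uX_j^{-2\kappa}).
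\]
For $i<j$ this uses only that these $f_i$ have total variation at most $L_j$ altogether. For $i=j$ it is Proposition \ref{cont}(d), with $h(\xi)=\tilde\chi(s(uX_je^\xi)^{\theta-1})$. The terms $i>j$ contribute $\ll u^{-\alpha}/X_j$, by \eqref{late} and the growth of the $X_i$.

Using $\min(1,a)\le a^{\theta/4}$ we obtain
\[
\varphi_s(u)\ll X_j^{-\kappa\theta/3}u^{-\alpha+\theta/4}.
\]
Since $\alpha-\theta/4>1/2$, Lemma \ref{chaos}(i) gives $\|\hat\ell(s)\|_m\ll X_j^{-\kappa\theta/3}$ on $\mathcal R_j$.

Let $M_j$ be the supremum of $|\hat\ell|$ over all the discs $|s-\rho|\le1/L_j$ of stage $j$. The sub-mean value inequality gives $\E M_j^m\ll L_j^2T_jX_j^{-m\kappa\theta/3}$, and $T_j\le X_j^2$ for large $j$. Take $m$ large. By the Borel--Cantelli lemma, almost surely $M_j\le X_j^{-\kappa\theta/4}$ for all large $j$. With \eqref{E3}, this gives
\[
\hat\ell(s)/\hat\cE(s)\ll X_j^{2\gamma-\kappa\theta/4}=o(1)
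\]
on these discs.

By Proposition \ref{cont}(c), the last factor of \eqref{zP} equals $1-e^{-z}+o(1)$ at $s=\rho+z/L_j$, for $|z|\le1$. Rouch\'e's theorem gives a zero of $\zeta_P$ in each disc. All the required properties hold together with probability at least $1/2$. This proves Theorem \ref{T3}. \qed

\end{document}
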